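\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd}
\usepackage[colorlinks,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

\title[A local maximum principle at arbitrary order]{A finite element method of arbitrary order with a local maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
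For every polynomial degree $k$ we construct a method for convection-diffusion-reaction equations whose solution satisfies the local discrete maximum principle exactly, on any simplicial mesh. One linear stabilised problem is solved. Its spurious extrema are then removed by a graph algorithm and an elementwise rescaling, which gives a discontinuous piecewise polynomial.

On quasi-uniform meshes without angle conditions, for flows without recirculation or with enough reaction, the $L^2$-error has order $k+\frac12$ up to a logarithm, uniformly in the convection-dominated regime. It has the optimal order $k+1$ if the linear problem is solved with one degree more. These rates also hold locally, away from layers. In contrast, the same principle imposed on nodal values limits every method to order $\frac52$.
\end{abstract}

\maketitle

\section{Introduction}

The solution of a scalar elliptic equation has no peaks in regions without sources. A discretisation with the same property is said to satisfy the local \emph{Discrete Maximum Principle (DMP)}. This is the usual mathematical meaning of ``no spurious oscillations''. Maximum principles for finite elements have been studied since \cite{CR73}; see \cite{BJK24} for a survey.

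The DMP has so far been tied to low order. The Galerkin method needs angle conditions, and for quadratic elements these exclude almost all meshes \cite{HM81}. The nonlinear schemes in \cite{BE05,BJK16,BBK17} use linear elements, and their a priori bounds give order $\frac12$ when convection dominates, although better rates are observed \cite{Kno}. High-order schemes with local bounds commonly relax those bounds near smooth extrema in order to keep their accuracy; see, e.g., \cite{Vil}.

Barrenechea, Georgoulis, Pryer and Veeser \cite{BGPV24} reach arbitrary order by asking for less. Their method, extended to convection in \cite{ABP24}, keeps the nodal values in an interval known beforehand. As they point out, it is not designed to exclude interior extrema within that interval. This leaves the question of whether the local DMP itself is compatible with high order. A second question, listed as open in \cite{BC26}, is whether error estimates for nonlinear schemes of this kind can be localised away from layers as in \cite{JSW87}.

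We answer both questions affirmatively. The method has three steps:
\begin{itemize}
\item Solve a linear stabilised problem of degree $r\ge k$.
\item Record the maximum and the minimum of its solution on each element. Cut the peaks and fill the pits that are not connected to a source or to the boundary.
\item On each element, rescale a polynomial of degree $k$ so that its range is the corrected one.
\end{itemize}
No nonlinear system is solved, and the second step costs $O(N\log N)$ operations on $N$ elements. The result $u_h$ has the following properties, where $\epsilon$ is the diffusion coefficient.
\begin{itemize}
\item It satisfies the local DMP with respect to face neighbours, on every mesh. The principle concerns the values at all points and has no tolerance (Theorem~\ref{Th:DMP}).
\item For $\epsilon\le h$, under the assumptions of Section~\ref{Sec:setting}, its $L^2$-error is $O(h^{k+1/2}|\log h|)$ if $r=k$ and $O(h^{k+1})$ if $r=k+1$. The same bounds hold in subdomains under local regularity only (Corollaries~\ref{Cor:global} and~\ref{Cor:local}).
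\end{itemize}
We also give a conforming variant, and we show that these rates are impossible for $k\ge3$ if extrema are measured at the nodes.

The main difficulty is that the second step is not local. An error on a single element can disconnect a thin ridge from its source, and the whole ridge downstream is then lowered. We control this in two stages. First, the error of the linear method is split into dyadic scales, on each of which its size times its streamline derivative has the optimal order. Second, a maximum principle in two variables turns this information into a bound for the correction on every element.

Several ingredients come from earlier work. The closest is \cite{Kre14}, where truncation at a global bound is shown not to increase the energy error of symmetric problems; post-processing by monotonic regression is proposed in \cite{BKV12}. Flattening the extrema of a function goes back to Lebesgue \cite{Leb07}. On graphs it is known as greyscale reconstruction \cite{Vin93} or flooding; see \cite{BLW12} for its relation to topological simplification. The use of true polynomial extrema, and the rescaling, follow \cite{San88,LO96,ZS11}. The linear method is a continuous interior penalty method \cite{BH04}, for which weighted estimates in the piecewise linear case are given in \cite{BGL09}. Doubling the variables is a standard tool for viscosity solutions \cite{CIL92}.

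Section~\ref{Sec:setting} fixes the setting. The method and the main results are in Section~\ref{Sec:Fem}, and the error estimate is proven in Section~\ref{Sec:proof}. Section~\ref{Sec:other} treats the conforming variant and the nodal barrier.

\section{General setting and the model problem}\label{Sec:setting}

Let $\Omega\subset\bR^d$, $d=2,3$, be a bounded polyhedral Lipschitz domain. We write $\|\cdot\|_{0,D}$ and $\|\cdot\|_{\infty,D}$ for the norms of $L^2(D)$ and $L^\infty(D)$, $\|\cdot\|_{m,D}$ and $|\cdot|_{m,D}$ for the norm and seminorm of $H^m(D)$, and $(\cdot,\cdot)_D$ for the inner product of $L^2(D)$. The subscript $\Omega$ is omitted in inner products.

Let $\calP$ be a conforming partition of $\ov\Omega$ into closed simplices with maximal diameter $h$. Two elements are \emph{neighbours} if they share a facet, and a \emph{chain} is a finite sequence of successive neighbours. Since $\Omega$ is a Lipschitz domain, any two elements are joined by a chain, and two elements containing a point $x$ are joined by a chain of elements containing $x$. The union of the elements that meet $K$ is $\omega_K$.

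We fix integers $1\le k\le r$ and set
\[
V_\calP:=\{v_h\in H^1_0(\Omega):v_h|_K\in\bP_r\ \ \forall\,K\in\calP\},
\]
with Lagrange interpolant $I_h$. The Lagrange interpolant of degree $k$ is $I_h^k$.

\subsection{Model problem}
We consider
\begin{equation}\label{pde}
Lu:=-\epsilon\Delta u+\bb\cdot\nabla u+\mu u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $0<\epsilon\le1$, $f,\mu\in L^\infty(\Omega)$, $\mu\ge0$, and $\bb$ is a bounded field on $\bR^d$ with Lipschitz constant $\Lambda$. The associated bilinear form is
\[
a(v,w):=\epsilon(\nabla v,\nabla w)+(\bb\cdot\nabla v+\mu v,w).
\]
The weak solution $u\in H^1_0(\Omega)$ is unique and belongs to $C(\ov\Omega)\cap W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$ \cite[Chapters~8 and~9]{GT01}.

We use two maximum principles \cite[Theorems~9.1 and~9.6]{GT01}. Let $U$ be bounded and open, and let $y\in C(\ov U)\cap W^{2,d}_{\rm loc}(U)$.
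\begin{itemize}
\item[(M1)] If $U\subset\Omega$ and $Ly\le0$ a.e.\ in $U$, then $y\le\max\{0,\max_{\partial U}y\}$.
\item[(M2)] If $\boldsymbol\beta$ is bounded and $-\epsilon\Delta y+\boldsymbol\beta\cdot\nabla y<0$ a.e.\ in $U$, then $y$ has no local maximum in $U$.
\end{itemize}

For $K\in\calP$, let $\ov\tau_K\in[-\infty,\infty]$ be the infimum of all $t\in\bR$ such that
\[
f\le\mu t\ \text{ a.e.\ in }K,\qquad\text{and}\quad t\ge0\ \text{ if $K$ has a facet on }\partial\Omega .
\]
As $\mu\ge0$, every real $t\ge\ov\tau_K$ has these properties. Reversing both inequalities and taking the supremum defines $\un\tau_K$. For $\calG\subset\calP$, let $\partial\calG$ be the set of elements outside $\calG$ that have a neighbour in $\calG$.

\begin{definition}[Local DMP]\label{Def:DMP}
Let $v$ be continuous on each element, with maximum $\ov v_K$ and minimum $\un v_K$ on $K$. We say that $v$ satisfies the local DMP if, for every nonempty $\calG\subset\calP$,
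\begin{equation}\label{DMP}
\begin{aligned}
\max_{K\in\calG}\ov v_K&\le\max\Big\{\max_{K\in\calG}\ov\tau_K,\ \max_{K\in\partial\calG}\ov v_K\Big\},\\
\min_{K\in\calG}\un v_K&\ge\min\Big\{\min_{K\in\calG}\un\tau_K,\ \min_{K\in\partial\calG}\un v_K\Big\}.
\end{aligned}
\end{equation}
\end{definition}

\begin{remark}
The exact solution satisfies \eqref{DMP}, by (M1). If $f\le0$ on the elements of $\calG$, then \eqref{DMP} bounds $v$ on $\calG$ by the maximum of its positive part on the adjacent elements. If also $\mu=0$ and these elements have no boundary facet, the positive part is not needed. For $\calG=\calP$, $f\ge0$ and $\inf\mu>0$, we obtain $0\le v\le\|f\|_{\infty,\Omega}/\inf\mu$. These are the bounds considered in \cite{BGPV24}, now at every point.
\end{remark}

We put $\nu:=\epsilon+h$. The error analysis uses the following two assumptions.

\smallskip
\noindent\underline{Assumption (A1):} The meshes are shape-regular and quasi-uniform, $h\le\frac12$, and every element has a vertex inside $\Omega$.

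\smallskip
\noindent\underline{Assumption (A2):} There are $\mu_0>0$, $\kappa\ge0$ and $\varphi\in C^2(\bR^d)$ such that
\[
|\nabla\varphi|\le\kappa,\qquad |D^2\varphi|\le\kappa^2,\qquad \nu\kappa^2\le\delta^2,
\]
and $\mu+\bb\cdot\nabla\varphi\ge\mu_0+(d+1)\Lambda$ a.e.\ in $\Omega$.

\smallskip
Here $\delta\in(0,1]$ is a sufficiently small constant. It depends only on $\Omega$, $r$, the mesh constants in (A1), $\mu_0$, $\Lambda$, and the maximum norms of $\bb$ and $\mu$. The same is true of the constants hidden in $\lesssim$. In particular, none of them depends on $\epsilon$, $h$ or $\varphi$.

\begin{remark}\label{Rem:cases}
The condition on the vertices can be arranged by splitting an element at its barycentre. Assumption (A2) holds with a fixed $\varphi=\varphi_0$ in two cases.
\begin{itemize}
\item[(a)] $\mu\ge\mu_0+(d+1)\Lambda$. Take $\varphi_0=0$. This covers constant $\bb$ with $\mu\ge\mu_0$.
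\item[(b)] $\bb\cdot\nabla\chi\ge1$ in $\Omega$ for some $\chi\in C^2_c(\bR^d)$, and $\nu$ is small. Take $\varphi_0=(1+(d+1)\Lambda)\chi$. This is the usual no-recirculation condition, and it allows $\mu=0$.
\end{itemize}
\end{remark}

With $\psi:=e^{-\varphi}$ we define
\[
\|v\|_\psi:=\|\psi v\|_{0,\Omega},\qquad
\|v\|_\star:=\Big(\sum_{K\in\calP}h^d\|\psi v\|_{\infty,K}^2\Big)^{1/2},
\]
so that $\|v\|_\psi\lesssim\|v\|_\star$. The values of $\psi$ are comparable on sets of diameter $\lesssim\nu^{1/2}$, and hence on each $\omega_K$. We write $\psi_K$ and $\psi_F$ for its values at the barycentres of an element $K$ and a facet $F$.

\section{The finite element method}\label{Sec:Fem}

\emph{Step 1.} Find $w_h\in V_\calP$ such that
\begin{equation}\label{FEM}
a(w_h,v_h)+s(w_h,v_h)=(f,v_h)\qquad\forall\,v_h\in V_\calP,
\end{equation}
where, with $F$ running over the interior facets,
\[
s(w_h,v_h):=\nu\sum_F\sum_{j=1}^r h^{2j-1}\big(\llbracket D^jw_h\rrbracket,\llbracket D^jv_h\rrbracket\big)_F .
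\]

\emph{Step 2.} For a vector $\alpha=(\alpha_K)_{K\in\calP}$ define
\begin{align*}
(\sT^+\alpha)_K&:=\max\,\min\{\alpha_{K_0},\dots,\alpha_{K_n},\ov\tau_{K_n}\},\\
(\sT^-\alpha)_K&:=\min\,\max\{\alpha_{K_0},\dots,\alpha_{K_n},\un\tau_{K_n}\}.
\end{align*}
The outer extremum is taken over all chains $K=K_0,\dots,K_n$ with $n\ge0$. These numbers are finite, because a chain may end at the boundary. Both operators are monotone, and $\sT^+\alpha\le\alpha\le\sT^-\alpha$. Let $\ov w$ and $\un w$ be the vectors of elementwise maxima and minima of $w_h$, and set, componentwise,
\begin{equation}\label{ranges}
t:=\sT^+\ov w,\qquad \un u:=\sT^-\min\{\un w,t\},\qquad \ov u:=\max\{\un u,t\}.
\end{equation}

\emph{Step 3.} Let $q_K:=I_h^kw_h|_K$. If this polynomial is constant, let $q_K$ be the first barycentric coordinate of $K$ instead. The numerical solution is
\begin{equation}\label{uh}
u_h|_K:=\un u_K+(\ov u_K-\un u_K)\,\frac{q_K-\min_Kq_K}{\max_Kq_K-\min_Kq_K}\in\bP_k .
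\end{equation}
Its range on $K$ is exactly $[\un u_K,\ov u_K]$.

\begin{remark}[Cost]
Evaluating $\sT^\pm$ is a widest-path problem on the graph of neighbours. Dijkstra's algorithm solves it in $O(N\log N)$ operations. The thresholds $\ov\tau_K,\un\tau_K$ and the polynomial extrema are computed element by element.
\end{remark}

\subsection{Well-posedness and the maximum principle}

\begin{theorem}[Local DMP]\label{Th:DMP}
For every mesh and every $w_h\in V_\calP$, the function $u_h$ defined by \eqref{ranges} and \eqref{uh} satisfies the local DMP. Under (A1) and (A2), problem \eqref{FEM} has a unique solution.
\end{theorem}

\begin{proof}
The last statement is part of Lemma~\ref{Lem:linear}. Fix $\calG$, and let $\theta$ be the right-hand side of the first inequality in \eqref{DMP} for $u_h$. Then $t\le\ov u\le\theta$ on $\partial\calG$.

Suppose that $t_K>\theta$ for some $K\in\calG$. Along an optimal chain from $K$ we have $t_{K_j}\ge t_K>\theta$, so the chain never enters $\partial\calG$. It therefore ends in $\calG$, at an element with $\ov\tau_{K_n}>\theta$. This is impossible, so $t\le\theta$ on $\calG$. The same argument, applied to $\sT^-$, proves the second inequality in \eqref{DMP}.

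It remains to show that $\calG':=\{K\in\calG:\un u_K>\theta\}$ is empty. Put $\alpha:=\min\{\un w,t\}$, so that $\alpha\le\theta$ on $\calG$. For neighbours $K,K'$ we have $\un u_K\le\max\{\alpha_K,\un u_{K'}\}$. Hence every neighbour $K'$ of an element of $\calG'$ has $\un u_{K'}>\theta$. It cannot lie in $\partial\calG$, so it lies in $\calG'$. A nonempty $\calG'$ would thus be all of $\calP$. But then an element $K$ with a boundary facet satisfies $\un\tau_K\le0\le\ov\tau_K\le\theta$, and so $\un u_K\le\max\{\alpha_K,\un\tau_K\}\le\theta$, a contradiction.
\end{proof}

\subsection{Characterisation of the correction and error estimates}

Call $(U,c)$ an \emph{upper cap} if $U\subset\Omega$ is open, $c\in\bR$, $w_h=c$ on $\partial U$, and $f\le\mu c$ a.e.\ in $U$. A \emph{lower cap} is defined in the same way with $f\ge\mu c$. Let $\zeta_K\ge0$ be the smallest number such that, on $U\cap K$,
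\[
w_h-c\le\zeta_K\ \text{ for all upper caps},\qquad c-w_h\le\zeta_K\ \text{ for all lower caps}.
\]

\begin{lemma}\label{Lem:caps}
For every $K\in\calP$,
\[
\|u_h-w_h\|_{\infty,K}\le\zeta_K+2\|w_h-I_h^kw_h\|_{\infty,K}.
\]
\end{lemma}

\begin{proof}
We first show that $\ov w_K-t_K\le\zeta_K$. Assume that $c:=t_K<\ov w_K$, and choose $x\in K$ with $w_h(x)=\ov w_K$. Let $U$ be the component of $\{y\in\ov\Omega:w_h(y)>c\}$ that contains $x$.

Each element $K'$ that meets $U$ is joined to $K$ by a chain of elements that meet $U$, and $\ov w>c$ along this chain. The definition of $t_K$ therefore gives $\ov\tau_{K'}\le c$. If $U$ met $\partial\Omega$, we would have $c<0$, and $U$ would meet an element with $\ov\tau_{K'}\ge0$. So $U\subset\Omega$, and $(U,c)$ is an upper cap. This proves the claim. Likewise, $(\sT^-\un w)_K-\un w_K\le\zeta_K$.

Now \eqref{ranges} and the monotonicity of $\sT^-$ give
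\[
\un w_K-\zeta_K\le\min\{\un w_K,t_K\}\le\un u_K\le(\sT^-\un w)_K\le\un w_K+\zeta_K,
\]
and hence also $|\ov u_K-\ov w_K|\le\zeta_K$. Finally, $u_h-I_h^kw_h$ is an affine function of $q_K$ on $K$. Its modulus is largest at a point where $q_K$ is extremal, and there it is at most $\zeta_K+\|w_h-I_h^kw_h\|_{\infty,K}$.
\end{proof}

\begin{theorem}[Maximum norm]\label{Th:max}
If $r=k$, then, for every mesh and every $w_h\in V_\calP$,
\[
\|u-u_h\|_{\infty,\Omega}\le3\|u-w_h\|_{\infty,\Omega}.
\]
\end{theorem}

\begin{proof}
For an upper cap $(U,c)$ we have $L(u-c)\le0$ in $U$ and $u-c=u-w_h$ on $\partial U$. By (M1), $w_h-c\le2\|u-w_h\|_{\infty,\Omega}$ in $U$. Lower caps are symmetric, and Lemma~\ref{Lem:caps} applies.
\end{proof}

Theorem~\ref{Th:max} does not give sharp rates under dominant convection, since passing from $L^2$ to $L^\infty$ by an inverse inequality costs a factor $h^{-d/2}$. Our main result avoids this loss. It involves a free comparison function $v$, which will allow us to cut off layers.

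\begin{theorem}[Weighted error estimate]\label{Th:main}
Assume (A1) and (A2). For $v\in H^{r+1}(\Omega)\cap H^1_0(\Omega)$ set
\[
\eta:=\nu^{1/2}h^r\|D^{r+1}v\|_\psi+\epsilon^{1/2}\|\nabla(u-v)\|_\psi+h^{-1}\|u-v\|_\star .
\]
Then
\[
\|u-u_h\|_\star\lesssim h^{k+1}\|D^{k+1}v\|_\psi+|\log h|\,\eta .
\]
\end{theorem}

The proof is given in Section~\ref{Sec:proof}. In the two corollaries below we assume (A1) and one of the cases of Remark~\ref{Rem:cases}, and the constants may also depend on $\varphi_0$. The elementwise gradient is denoted by $\nabla_h$.

\begin{corollary}[Global rates]\label{Cor:global}
If $u\in H^{r+1}(\Omega)$, then
\begin{multline*}
\|u-u_h\|_{0,\Omega}+h\|\nabla_h(u-u_h)\|_{0,\Omega}\\
\lesssim h^{k+1}|u|_{k+1,\Omega}+|\log h|\,(\epsilon+h)^{1/2}h^r|u|_{r+1,\Omega}.
\end{multline*}
\end{corollary}

\begin{proof}
Take $\varphi=\varphi_0$ and $v=u$. For the gradient, apply an inverse inequality to $I_h^ku-u_h$.
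\end{proof}

For the local estimate, fix smooth functions $g_1,\dots,g_M$ on $\bR^d$ whose derivatives of all positive orders are bounded and which satisfy $\bb\cdot\nabla g_i\ge0$ in $\Omega$. The sets
\[
\Omega_\rho:=\{x\in\Omega:g_i(x)<\rho\ \text{ for all }i\}
\]
cannot be entered by a streamline from the rest of $\Omega$. For constant $\bb$, affine $g_i$ give strips along the flow that stop short of the outflow boundary.

\begin{corollary}[Local rates]\label{Cor:local}
Let $\epsilon\le h$ and let $h$ be sufficiently small. There is a constant $C_*$ such that, with $\rho:=C_*h^{1/2}|\log h|$,
\[
\|u-u_h\|_{0,\Omega_0}\lesssim\big(h^{k+1}+|\log h|\,h^{r+1/2}\big)\big(\|u\|_{r+1,\Omega_{2\rho}}+\|f\|_{\infty,\Omega}\big).
\]
The constants may depend on the $g_i$, but not on $\epsilon$ or $h$.
\end{corollary}

\begin{proof}
Let $\Theta$ be smooth and nondecreasing, with bounded first and second derivatives, $\Theta(s)=0$ for $s\le0$, and $\Theta(s)\ge s-1$. Put
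\[
\varphi:=\varphi_0+\sum_i\Theta(c_1h^{-1/2}g_i).
\]
Assumption (A2) holds if $c_1>0$ is small. We have $\psi\lesssim1$ in $\Omega$ and $\psi\gtrsim1$ in $\Omega_0$. If $C_*$ is large, then $\psi\lesssim h^{r+3}$ in $\Omega\setminus\Omega_\rho$.

Since $Le^{\varphi_0}\ge\frac12\mu_0e^{\varphi_0}$, (M1) gives $\|u\|_{\infty,\Omega}\lesssim\|f\|_{\infty,\Omega}$. Testing \eqref{pde} with $u$ then gives $\epsilon^{1/2}|u|_{1,\Omega}\lesssim\|f\|_{\infty,\Omega}$.

Choose a smooth cut-off $\chi$ that equals $1$ in $\Omega_\rho$, vanishes in $\Omega\setminus\Omega_{3\rho/2}$, and satisfies $|D^j\chi|\lesssim\rho^{-j}$. Take $v=\chi u$. Both $u-v$ and the derivatives of $\chi$ vanish in $\Omega_\rho$. Therefore $\|D^jv\|_\psi\lesssim\|u\|_{r+1,\Omega_{2\rho}}$ for $j\le r+1$, and the last two terms of $\eta$ are $\lesssim h^{r+2}\|f\|_{\infty,\Omega}$. The claim follows from Theorem~\ref{Th:main}.
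\end{proof}

\section{Proof of the error estimate}\label{Sec:proof}

Throughout this section (A1) and (A2) hold, $v$ and $\eta$ are as in Theorem~\ref{Th:main}, and $e:=w_h-v$.

\subsection{The linear problem}
Let $\varpi$ stand for $\psi$ or $1/\psi$. Let $|v_h|_{s,\varpi}^2$ be the sum $s(v_h,v_h)$ with the term of each facet $F$ multiplied by $\varpi_F^2$, and let $|v_h|_{s,K}^2$ be the unweighted sum over the facets that meet $K$. We put
\[
\|v_h\|_{h,\varpi}:=\epsilon^{1/2}\|\nabla v_h\|_\varpi+\|v_h\|_\varpi+|v_h|_{s,\varpi}.
\]
Inverse inequalities give
\begin{equation}\label{inverse}
h\|\nabla v_h\|_\varpi+h\nu^{-1/2}|v_h|_{s,\varpi}\lesssim\|v_h\|_\varpi\qquad\forall\,v_h\in V_\calP .
\end{equation}

Let $p_K$ be the polynomial that equals $v_h$ on $K$. For two neighbours, the difference of these polynomials is determined by the jumps across the common facet. Following a chain around a common vertex and scaling, we get, for $K'\subset\omega_K$,
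\begin{equation}\label{jumps}
\|D^i(p_{K'}-p_K)\|_{\infty,\omega_K}\lesssim h^{1-i-d/2}\nu^{-1/2}|v_h|_{s,K},\qquad 0\le i\le r .
\end{equation}

Fix smooth functions $0\le\theta_K\le1$ that equal $1$ on $K$, vanish on the elements not meeting $K$, and satisfy $|D^i\theta_K|\lesssim h^{-i}$. Set $\tilde v_h:=\sum_K\theta_Kp_K/\sum_K\theta_K$. On $K$, the function $\tilde v_h-p_K$ is a weighted average of the differences $p_{K'}-p_K$. Hence \eqref{jumps} yields
\begin{equation}\label{companion}
\|v_h-\tilde v_h\|_\star+h^{r+1}\|D^{r+1}\tilde v_h\|_\psi\lesssim h\nu^{-1/2}|v_h|_{s,\psi}.
\end{equation}

We also need an interpolant with vanishing moments, in the spirit of \cite{MST07}.

\begin{lemma}\label{Lem:Pi}
There is a linear map $\Pi:H^1_0(\Omega)\cap C(\ov\Omega)\to V_\calP$ such that, for all $v_h\in V_\calP$,
\begin{align}
\|\Pi\phi-I_h\phi\|_{0,K}&\lesssim\|\phi-I_h\phi\|_{0,\omega_K},\label{Pi1}\\
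|(\bb\cdot\nabla v_h,\phi-\Pi\phi)|&\lesssim\big(\nu^{-1/2}|v_h|_{s,1/\varpi}+\|v_h\|_{1/\varpi}\big)\|\phi-I_h\phi\|_\varpi .\label{Pi2}
\end{align}
If $\phi\in H^{r+1}(\Omega)$, then moreover
\begin{equation}\label{Pi3}
\|\phi-\Pi\phi\|_\varpi+h\|\nabla(\phi-\Pi\phi)\|_\varpi+h\nu^{-1/2}|\Pi\phi|_{s,\varpi}\lesssim h^{r+1}\|D^{r+1}\phi\|_\varpi .
\end{equation}
\end{lemma}

\begin{proof}
For each $K$, let $\lambda_K$ be the piecewise linear hat function of an interior vertex of $K$. There is a unique $c_K\in\lambda_K\bP_{r-1}\subset V_\calP$ with
\[
(c_K,p)=(\phi-I_h\phi,p)_K\qquad\forall\,p\in\bP_{r-1}.
\]
By scaling, $\|c_K\|_{0,\Omega}\lesssim\|\phi-I_h\phi\|_{0,K}$. Define $\Pi\phi:=I_h\phi+\sum_Kc_K$. This gives \eqref{Pi1}, and \eqref{Pi3} follows from \eqref{inverse} and the standard estimates for $I_h$.

Next, $\phi-\Pi\phi$ is the sum of the functions $(\phi-I_h\phi)\mathbf 1_K-c_K$. Each of them is supported in $\omega_K$ and orthogonal to $\bP_{r-1}$. For $x\in K$ we have $\bb(x)\cdot\nabla p_K\in\bP_{r-1}$. By \eqref{jumps} and an inverse inequality,
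\[
\|\bb\cdot\nabla v_h-\bb(x)\cdot\nabla p_K\|_{0,\omega_K}\lesssim\nu^{-1/2}|v_h|_{s,K}+\|v_h\|_{0,K}.
\]
Summation over $K$ proves \eqref{Pi2}.
\end{proof}

\begin{lemma}\label{Lem:linear}
Problem \eqref{FEM} has a unique solution, and
\begin{equation}\label{energy}
\epsilon^{1/2}\|\nabla e\|_\psi+\|e\|_\star+|w_h|_{s,\psi}\lesssim\eta .
\end{equation}
Moreover, for all $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{residual}
|(\bb\cdot\nabla e,\phi)|\lesssim\eta\big(\|\phi\|_{1/\psi}+\epsilon^{1/2}\|\nabla\phi\|_{1/\psi}+\nu^{1/2}h^r\|D^{r+1}\phi\|_{1/\psi}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w_h$ be a solution and $\xi:=w_h-\Pi v$. For $v_h\in V_\calP$,
\begin{equation}\label{erroreq}
a(\xi,v_h)+s(\xi,v_h)=a(u-v,v_h)+a(v-\Pi v,v_h)-s(\Pi v,v_h).
\end{equation}
Each of the three terms on the right has modulus $\lesssim\eta\|v_h\|_{h,1/\psi}$. To see this, integrate the convective parts by parts. Then use \eqref{inverse} for $u-v$, and \eqref{Pi2}, \eqref{Pi3} and $h\le\nu$ for the other two terms.

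We test with $\Pi\phi$, where $\phi:=\psi^2\xi$. On $K$ we have $\phi-I_h\phi=(1-I_h)\big((\psi^2-\psi_K^2)\xi\big)$, and $|\psi^2-\psi_K^2|+h|\nabla\psi^2|\lesssim\kappa h\psi_K^2$. Together with \eqref{Pi1} and \eqref{inverse}, this gives
\[
\|\phi-I_h\phi\|_{1/\psi}+\|\phi-\Pi\phi\|_{1/\psi}+h\|\nabla(\phi-\Pi\phi)\|_{1/\psi}\lesssim\kappa h\|\xi\|_\psi .
\]
In the same way, on the two elements sharing a facet $F$, the piecewise polynomial $\Pi\phi-\psi_F^2\xi$ has $L^2$-norm at most $C\kappa h\psi_F^2$ times that of $\xi$ on the surrounding elements. Using \eqref{Pi2}, inverse inequalities and $\nu^{1/2}\kappa\le\delta$, we obtain
\[
|a(\xi,\phi-\Pi\phi)|+\big|s(\xi,\Pi\phi)-|\xi|_{s,\psi}^2\big|\lesssim\delta\|\xi\|_{h,\psi}^2,\qquad
\|\Pi\phi\|_{h,1/\psi}\lesssim\|\xi\|_{h,\psi}.
\]
Integration by parts and (A2) give
\begin{align*}
a(\xi,\phi)&=\epsilon\|\nabla\xi\|_\psi^2-2\epsilon(\psi^2\xi\nabla\varphi,\nabla\xi)+\big((\mu-\tfrac12\dive\bb+\bb\cdot\nabla\varphi)\psi^2\xi,\xi\big)\\
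&\ge\tfrac12\epsilon\|\nabla\xi\|_\psi^2+(\mu_0-2\delta^2)\|\xi\|_\psi^2 .
\end{align*}
For small $\delta$, \eqref{erroreq} thus implies $\|\xi\|_{h,\psi}\lesssim\eta$. Estimate \eqref{energy} follows from \eqref{Pi3}, the bound $\|v-I_hv\|_\star\lesssim h^{r+1}\|D^{r+1}v\|_\psi$, and an inverse inequality. The case $f=u=v=0$ proves uniqueness, and hence existence.

Now let $\phi\in C_c^\infty(\Omega)$. By \eqref{FEM},
\[
(\bb\cdot\nabla e,\Pi\phi)=a(u-v,\Pi\phi)-s(w_h,\Pi\phi)-\epsilon(\nabla e,\nabla\Pi\phi)-(\mu e,\Pi\phi).
\]
This has modulus $\lesssim\eta\|\Pi\phi\|_{h,1/\psi}$, which by \eqref{Pi3} is bounded by the right-hand side of \eqref{residual}. Writing $e=\xi-(v-\Pi v)$ and using \eqref{Pi2} and \eqref{Pi3}, we also find
\[
|(\bb\cdot\nabla e,\phi-\Pi\phi)|\lesssim\eta\,\nu^{-1/2}h^{r+1}\|D^{r+1}\phi\|_{1/\psi}.
\]
Since $h\le\nu$, this proves \eqref{residual}.
\end{proof}

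\subsection{A majorant of the squared error}
Let $L_2:=-\epsilon\Delta+\bb\cdot\nabla+2\mu$. For $G\in C^2(\ov\Omega)$ put
\[
\mathcal N(G):=\sum_{K\in\calP}h^d\big(\|\psi^2G\|_{\infty,K}+\|\psi^2L_2G\|_{\infty,K}\big).
\]

\begin{lemma}\label{Lem:majorant}
There is $G\in C^2(\ov\Omega)$ with $G\ge(u-w_h)^2$ and $\mathcal N(G)\lesssim|\log h|^2\eta^2$.
\end{lemma}

\begin{proof}
\emph{Smoothing.} We use mollifiers that sample only inside $\Omega$; compare \cite{EG16}. Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\vartheta_\alpha\}$ on $\ov\Omega$ and small balls $B_\alpha$ with the following property. If $Q_\alpha$ is the interior of the convex hull of $\{0\}\cup B_\alpha$, then $x+\ell Q_\alpha\subset\Omega$ for all $x\in\ov\Omega\cap\operatorname{supp}\vartheta_\alpha$ and $0<\ell\le2$.

Choose $\varrho_\alpha\in C_c^\infty(B_\alpha)$ with $\int\varrho_\alpha p=p(0)$ for all $p\in\bP_r$, and define
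\[
S_\ell\phi(x):=\int_\Omega k_\ell(x,y)\phi(y)\,{\rm d}y,\qquad
k_\ell(x,y):=\ell^{-d}\sum_\alpha\vartheta_\alpha(x)\varrho_\alpha\Big(\frac{y-x}{\ell}\Big).
\]
Let $h\le\ell\le\nu^{1/2}$, and let $x_K\in K$ be arbitrary points. Any point lies within distance $C\ell$ of $\lesssim(\ell/h)^d$ of the $x_K$. Therefore
\begin{equation}\label{average}
\sum_Kh^d\psi_K^2\,\ell^{-d}\|\phi\|_{0,\Omega\cap B(x_K,C\ell)}^2\lesssim\|\phi\|_\psi^2 .
\end{equation}
We set
\[
\sigma(\ell):=1+\epsilon^{1/2}\ell^{-1}+\nu^{1/2}h^r\ell^{-r-1}.
\]

\emph{Streamline derivatives.} We claim that
\begin{equation}\label{stream}
\|\bb\cdot\nabla S_\ell e\|_\star\lesssim\sigma(\ell)\,\eta .
\end{equation}
Integration by parts and the Lipschitz continuity of $\bb$ show that
\[
|\bb\cdot\nabla S_\ell e-S_\ell(\bb\cdot\nabla e)|(x)\lesssim\ell^{-d/2}\|e\|_{0,\Omega\cap B(x,C\ell)}.
\]
By \eqref{average} and \eqref{energy}, this commutator has $\star$-norm $\lesssim\eta$.

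For real numbers $\gamma_K$, put $\phi:=\sum_Kh^d\gamma_Kk_\ell(x_K,\cdot)\in C_c^\infty(\Omega)$. Then
\[
\sum_Kh^d\gamma_KS_\ell(\bb\cdot\nabla e)(x_K)=(\bb\cdot\nabla e,\phi).
\]
The counting argument behind \eqref{average} gives $\|D^i\phi\|_{1/\psi}^2\lesssim\ell^{-2i}\sum_Kh^d\gamma_K^2\psi_K^{-2}$. We insert this in \eqref{residual} and take the supremum over the $\gamma_K$ and the $x_K$. This proves \eqref{stream}.

\emph{Dyadic pieces.} Let $\ell_j:=2^jh$, and let $n\ge0$ be the largest integer with $\ell_n\le\nu^{1/2}$. Then $n+2\lesssim|\log h|$ and $\sigma(\ell_n)\lesssim1$. Write $e=e_0+\dots+e_{n+1}$, where
\[
e_0:=e-S_he,\qquad e_j:=(S_{\ell_{j-1}}-S_{\ell_j})e\quad(1\le j\le n),\qquad e_{n+1}:=S_{\ell_n}e .
\]
Put $\tilde e:=\tilde w_h-v$. By \eqref{companion} and \eqref{energy},
\begin{equation}\label{tilde}
\|e-\tilde e\|_\star+h^{r+1}\|D^{r+1}\tilde e\|_\psi\lesssim h\nu^{-1/2}\eta .
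\end{equation}

Let $1\le j\le n$ and $\ell=\ell_j$. For each $\alpha$, the kernel defining $e_j$ annihilates $\bP_r$. Hence, for $i\le2$,
\[
\ell^i|D^ie_j(x)|\lesssim\ell^{-d/2}\sum_{\alpha:\,x\in\operatorname{supp}\vartheta_\alpha}\ \inf_{p\in\bP_r}\|e-p\|_{0,x+\ell Q_\alpha}.
\]
We bound the infimum in three ways: by taking $p=0$, by Poincar\'e's inequality, and by the Bramble--Hilbert lemma applied to $\tilde e$. With \eqref{average}, \eqref{energy} and \eqref{tilde}, this gives
\begin{equation}\label{size}
\sum_{i=0}^2\ell^i\|D^ie_j\|_\star\lesssim\eta\min\big\{1,\ \epsilon^{-1/2}\ell,\ \nu^{-1/2}h^{-r}\ell^{r+1}\big\}\lesssim\frac{\eta}{\sigma(\ell)} .
\end{equation}
The final bound also holds for $e_{n+1}$ with $\ell=\ell_n$, by \eqref{average} and $\sigma(\ell_n)\lesssim1$. Now
\[
|L_2(e_j^2)|\lesssim\epsilon|\nabla e_j|^2+\epsilon|e_j||\Delta e_j|+|e_j||\bb\cdot\nabla e_j|+e_j^2 .
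\]
In the convective term, the factors $\sigma(\ell)$ in \eqref{stream} and \eqref{size} cancel. For the other terms we use $1+\epsilon\ell^{-2}\le\sigma(\ell)^2$. Consequently
\[
\mathcal N(e_j^2)\lesssim\eta^2,\qquad 1\le j\le n+1 .
\]

\emph{The finest piece.} Since $r+1>d/2$, the Sobolev inequality and the Bramble--Hilbert lemma on $x+hQ_\alpha$ give $\|\tilde e-S_h\tilde e\|_\star\lesssim h^{r+1}\|D^{r+1}\tilde e\|_\psi$. So $\|e_0\|_\star\lesssim h\nu^{-1/2}\eta$, by \eqref{tilde} and \eqref{average}. Define
\[
G_0:=\sum_K\|e_0+v-u\|_{\infty,K}^2\,\theta_K .
\]
As $|L_2\theta_K|\lesssim\nu h^{-2}$, we have $\mathcal N(G_0)\lesssim\nu h^{-2}\|e_0+v-u\|_\star^2\lesssim\eta^2$.

Finally, $w_h-u=(e_0+v-u)+\sum_{j\ge1}e_j$. By the Cauchy--Schwarz inequality, $G:=(n+2)\big(G_0+\sum_{j\ge1}e_j^2\big)$ has the required properties.
\end{proof}

\subsection{The depth of the caps}

\begin{lemma}\label{Lem:depth}
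If $G\in C^2(\ov\Omega)$ and $G\ge(u-w_h)^2$, then
\[
\sum_{K\in\calP}h^d\psi_K^2\zeta_K^2\lesssim\mathcal N(G).
\]
\end{lemma}

\begin{proof}
We construct a single barrier that dominates all caps, together with their translates.

\emph{The barrier.} The field $\boldsymbol\beta:=\bb-4\epsilon\nabla\varphi$ is bounded and has Lipschitz constant at most $\Lambda':=\Lambda+4\delta^2$. Put
\[
c_1:=\mu_0+d\Lambda',\qquad c_2:=c_1+(d+1)\Lambda',
\]
and let $\calK(z):=(1+|z|^2/h^2)^{-(d+1)/2}$, so that $|z||\nabla\calK(z)|\le(d+1)\calK(z)$. With $x_K$ the barycentre of $K$, define
\[
R(x):=C_0\sum_K\|\psi^2L_2G\|_{\infty,K}\,\calK(x-x_K),\qquad x\in\bR^d .
\]
For a suitable $C_0=C_0(d)$,
\begin{equation}\label{R}
R(x+z)\ge\calK(z)\,|\psi^2L_2G|(x)\qquad\text{for a.e.\ }x\in\Omega\text{ and all }z\in\bR^d .
\end{equation}
Also $\int_{\bR^d}R\lesssim\mathcal N(G)$.

Since $|\dive\boldsymbol\beta|\le d\Lambda'$, the Lax--Milgram lemma provides $\Xi\in H^1(\bR^d)$ with
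\[
-\epsilon\Delta\Xi+\boldsymbol\beta\cdot\nabla\Xi+c_1\Xi=R\quad\text{in }\bR^d .
\]
Interior regularity gives $\Xi\in W^{2,p}_{\rm loc}$ for all $p<\infty$, so $\Xi\in C^1$. Testing with the negative part shows that $\Xi\ge0$. Testing with $\min\{\Xi/\gamma,1\}$, integrating the convective term by parts, and letting $\gamma\downarrow0$, we obtain
\begin{equation}\label{Xi}
\mu_0\int_{\bR^d}\Xi\le\int_{\bR^d}R\lesssim\mathcal N(G).
\end{equation}

\emph{A differential inequality.} Let $(U,c)$ be an upper cap. Put $y:=\max\{u-c,0\}$ and
\[
X:=\psi^2(y^2-G)\in C(\ov U)\cap W^{2,d}_{\rm loc}(U).
\]
On $\partial U$ we have $u-c=u-w_h$, so $X\le0$ there. In $U$,
\[
L_2(y^2)=2y(f-\mu c)-2\epsilon|\nabla y|^2\le0 .
\]
A direct computation gives
\[
\psi^2L_2(\psi^{-2}X)=-\epsilon\Delta X+\boldsymbol\beta\cdot\nabla X+\big(2\mu+2\bb\cdot\nabla\varphi-2\epsilon\Delta\varphi-4\epsilon|\nabla\varphi|^2\big)X .
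\]
By (A2), the last coefficient is at least $2\mu_0+2(d+1)\Lambda-(2d+4)\delta^2$, which is at least $c_2$ for small $\delta$. Therefore
\begin{equation}\label{X}
-\epsilon\Delta X+\boldsymbol\beta\cdot\nabla X+c_2X\le|\psi^2L_2G|\qquad\text{a.e.\ in }\{X>0\}.
\end{equation}

\emph{Comparison at two points.} We claim that
\begin{equation}\label{twopoint}
\calK(z)X(x)\le\Xi(x+z)\qquad\forall\,x\in U,\ z\in\bR^d .
\end{equation}
Suppose not. Since $\calK$ vanishes at infinity and $\Xi\ge0$, the function $\calK(z)X(x)-\Xi(x+z)$ attains a positive maximum on $\ov U\times\bR^d$, at a point $(x_0,z_0)$. Then $X(x_0)>0$, so $x_0\in U$. Differentiation in $z$ gives $\nabla\Xi(x_0+z_0)=X(x_0)\nabla\calK(z_0)$, whence
\begin{equation}\label{grad}
|z_0||\nabla\Xi(x_0+z_0)|\le(d+1)\calK(z_0)X(x_0).
\end{equation}

Let $Y(x):=\calK(z_0)X(x)-\Xi(x+z_0)$. By \eqref{X}, \eqref{R} and the equation for $\Xi$, for almost every $x$ near $x_0$,
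\begin{multline*}
-\epsilon\Delta Y(x)+\boldsymbol\beta(x)\cdot\nabla Y(x)\\
\le-c_2\calK(z_0)X(x)+c_1\Xi(x+z_0)+\Lambda'|z_0||\nabla\Xi(x+z_0)| .
\end{multline*}
The right-hand side is continuous. By \eqref{grad}, its value at $x_0$ is at most $-c_1Y(x_0)<0$. As $Y$ has a maximum at $x_0$, this contradicts (M2), and \eqref{twopoint} is proven.

\emph{Conclusion.} For $x\in U\cap K$ we average \eqref{twopoint} over $x+z\in K$ and get $X(x)\lesssim h^{-d}\int_K\Xi$. Moreover, $w_h-c\le y+G^{1/2}$. Lower caps are treated by changing the signs of $u$, $w_h$ and $f$, with the same $G$ and $\Xi$. Hence
\[
h^d\psi_K^2\zeta_K^2\lesssim h^d\|\psi^2G\|_{\infty,K}+\int_K\Xi .
\]
We sum over $K$ and use \eqref{Xi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
By \eqref{energy}, $\|u-w_h\|_\star\lesssim\eta$. Since $I_h^k$ is bounded in the maximum norm on each element,
\[
\|w_h-I_h^kw_h\|_\star\lesssim\|e\|_\star+\|v-I_h^kv\|_\star\lesssim\eta+h^{k+1}\|D^{k+1}v\|_\psi .
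\]
The result now follows from Lemmas~\ref{Lem:caps}, \ref{Lem:majorant} and~\ref{Lem:depth}.
\end{proof}

\section{Other forms of the maximum principle}\label{Sec:other}

\subsection{A conforming variant}
If continuity matters more than a polynomial representation, the extrema of $w_h$ can be flattened directly. Put $\ov\tau(x):=\max\{\ov\tau_K:x\in K\}$ in $\Omega$ and $\ov\tau:=\infty$ on $\partial\Omega$. For a Lipschitz function $\phi$ define
\[
\calT^+\phi(x):=\sup_\gamma\,\min\big\{\min\nolimits_\gamma\phi,\ \ov\tau(\gamma(1))\big\},
\]
where $\gamma:[0,1]\to\ov\Omega$ runs over the paths starting at $x$. Define $\un\tau$ and $\calT^-$ symmetrically, and set $\hat u_h:=\calT^-\calT^+w_h$.

\begin{theorem}
The function $\hat u_h$ is Lipschitz continuous and vanishes on $\partial\Omega$. For every nonempty open set $D\subset\Omega$,
\[
\min\Big\{\inf_D\un\tau,\ \min_{\partial D}\hat u_h\Big\}\le\hat u_h\le\max\Big\{\sup_D\ov\tau,\ \max_{\partial D}\hat u_h\Big\}\quad\text{in }D .
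\]
Under (A1) and (A2), $\|u-\hat u_h\|_\star\lesssim|\log h|\,\eta$.
\end{theorem}

\begin{proof}
Clearly $\min\{\phi,\ov\tau\}\le\calT^+\phi\le\phi$. If a path $\gamma$ joins $x$ and $x'$, then
\[
\calT^+\phi(x)\ge\min\{\min\nolimits_\gamma\phi,\ \calT^+\phi(x')\}.
\]
So $|\calT^+\phi(x)-\calT^+\phi(x')|$ is at most the oscillation of $\phi$ on $\gamma$, and $\calT^+\phi$ is Lipschitz. The same inequality shows that $\calT^+\phi$ is locally constant on $\{\calT^+\phi<\phi\}$. Symmetric statements hold for $\calT^-$.

Let $\theta$ be the claimed upper bound, and put $p:=\calT^+w_h\le\hat u_h$. If $p(x)>\theta$ for some $x\in D$, then a nearly optimal path from $x$ ends outside $D$. It crosses $\partial D$ at a point where $p>\theta$, which is impossible. So $p\le\theta$ in $D$. On a component of $\{x\in D:\hat u_h(x)>\theta\}$ we then have $\hat u_h>p$. There $\hat u_h$ is constant, and so equal to its boundary value $\theta$. Hence there is no such component. The path argument for $\calT^-$ gives the lower bound.

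Each component of $\{p<w_h\}$, with the value of $p$ on it, is an upper cap. Together with the symmetric statement, this gives
\[
w_h-\zeta_K\le\calT^+w_h\le\hat u_h\le\calT^-w_h\le w_h+\zeta_K\quad\text{on }K .
\]
The error bound follows from Lemmas~\ref{Lem:linear}, \ref{Lem:majorant} and~\ref{Lem:depth}.
\end{proof}

\subsection{A barrier for nodal values}
Definition~\ref{Def:DMP} uses the true extrema on each element, and this cannot be avoided. The next result is a stationary version of a known obstruction for conservation laws; see \cite{ZS11}.

\begin{theorem}
Let $k\ge2$, $\Omega=(0,1)^2$, $\bb=(3k,1)$ and $\mu=0$. Let $\calP$ consist of squares of side $H=1/(2N)$, each cut by a diagonal. There are $c>0$ and solutions $u$ of \eqref{pde}, with all derivatives bounded uniformly in $\epsilon$, such that the following holds for small $H$ and $\epsilon\le cH$.

If a piecewise polynomial $v_h$ of degree $k$ satisfies \eqref{DMP} with the extrema taken over the equispaced Lagrange nodes of each element, then
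\[
\|u-v_h\|_{\infty,\Omega}\ge cH^2,\qquad\|u-v_h\|_{0,\Omega}\ge cH^{5/2}.
\]
\end{theorem}

\begin{proof}
Let $\Gamma$ be the line through $(\frac12,\frac12)$ with direction $\bb$. The quadratic polynomial
\[
q(x):=-\operatorname{dist}(x,\Gamma)^2-2\epsilon\,\bb\cdot x/|\bb|^2
\]
satisfies $Lq=0$. Take $u=\chi q$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ on $\Omega':=(\frac14,\frac34)^2$. Then $f=0$ in $\Omega'$.

Let $x$ be a vertex on $\Gamma$ with $B(x,3H)\subset\Omega'$, and let $\calG$ be the set of elements containing $x$. The nodes $x'$ of the elements of $\partial\calG$ lie in $(H/k)\mathbb Z^2$ and satisfy $0<|x'-x|<3H$. The points of this lattice on $\Gamma$ are more than $3H$ apart, so $\operatorname{dist}(x',\Gamma)\ge H/(k|\bb|)$. For $\epsilon\le cH$ with $c$ small, it follows that
\[
u(x)-u(x')\ge\frac{H^2}{k^2|\bb|^2}-\frac{6\epsilon H}{|\bb|}\ge\frac{H^2}{2k^2|\bb|^2}.
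\]
The nodal principle gives $v_h(x)\le v_h(x')$ for one of these nodes, with the values taken from elements of $\calG$ and $\partial\calG$, respectively. So the error at $x$ or at $x'$ is at least $H^2/(4k^2|\bb|^2)$. This proves the first bound.

Since $u-v_h$ is piecewise polynomial in $\Omega'$, its squared $L^2$-norm on $B(x,3H)$ is at least a constant times $H^6$. The number of such vertices is of order $H^{-1}$, and their balls are disjoint. This proves the second bound.
\end{proof}

\section{Concluding remarks}
The local maximum principle places no limit on the order of convergence, provided that it is stated for the values of the numerical solution at all points. In that form it can be enforced after a single linear solve, and the rates of the linear method are kept, globally and away from layers, up to a logarithm.

The result has some limits. We do not know whether the logarithm is needed when $r=k$. The error estimate requires quasi-uniform meshes, and it does not cover closed streamlines with weak reaction. The correction does not preserve element averages, and it needs the extrema of a polynomial on each element. The polynomial solution is discontinuous, while the continuous variant is not a finite element function on the given mesh. No numerical experiments are reported here.

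\end{document}
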